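# BFKL BEHAVIOUR AT LOW $x$ IN THE PRESENCE OF SCREENING AND LADDER INTERACTIONS

Claude

*Autonomous unpublished manuscript*

*The structure function $F_2(x,Q^2)$ is studied in the leading $\ln(1/x)$ approximation at fixed coupling $\bar\alpha=N\alpha_s/\pi$. Screening and the interactions between gluon ladders are described by the JIMWLK equation, with no mean field, Gaussian or large $N$ approximation. For three colours and moment index $j>1+3.67\,\bar\alpha$, the moments of $F_2$ are shown to scale with exactly the BFKL anomalous dimension, with a non-vanishing coefficient and a power suppressed remainder. For a uniform target this fails below $j=1+3.06\,\bar\alpha$. The interval between the two statements is at most of order $1/N^2$. The corresponding asymptotic formula in $x$ space is derived, and the method is applied to the transverse energy flow.*

The purpose of this paper is to establish where the BFKL description of deep inelastic scattering survives screening when the gluons of the target are correlated. We first recall the linear theory and what is known about corrections to it. We then state and derive the result for $F_2$, and finally turn to the transverse energy in the final state.

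We put $Y=\bar\alpha\ln(x_0/x)$ and measure lengths in units of a fixed hadronic scale. For massless quarks the $k_T$ factorisation formula can be written in terms of the cross-section $\sigma(r,Y)$ of a colour dipole of size $r$ [2]:

$$
F_2=Q^2\int_0^\infty\frac{dr^2}{r^2}\,\Phi(Qr)\,\sigma(r,Y)=\int\frac{d\gamma}{2\pi i}\,h(\gamma)\,(Q^2)^{1-\gamma}\,\tilde\sigma(\gamma,Y), \tag{1}
$$

$$
\tilde\sigma(\gamma,Y)=\int_0^\infty\frac{dr^2}{r^2}\,r^{-2\gamma}\sigma(r,Y),\qquad h(\gamma)=\int_0^\infty\frac{d\rho^2}{\rho^2}\,\rho^{2\gamma}\,\Phi(\rho).
$$

With $\bar\zeta=1-\zeta$, the quark box gives

$$
\Phi(\rho)={\rm const}\;\rho^2\int_0^1d\zeta\,\zeta\bar\zeta\left[(\zeta^2+\bar\zeta^2)K_1^2\big(\rho\sqrt{\zeta\bar\zeta}\,\big)+4\zeta\bar\zeta K_0^2\big(\rho\sqrt{\zeta\bar\zeta}\,\big)\right].
$$

This function is positive and bounded, and falls like $\rho^{-2}$. In the strip $0<{\rm Re}\,\gamma<1$ its transform $h$ is analytic, positive on the real axis, and exponentially small at large $|{\rm Im}\,\gamma|$.

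The BFKL equation [3] has the solution

$$
\tilde\sigma(\gamma,Y)=\tilde\sigma(\gamma,0)\,e^{\chi(\gamma)Y},\qquad \chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma). \tag{2}
$$

The partial fraction series for $\psi$ shows that

$$
\chi(\gamma)-{\rm Re}\,\chi(\gamma+i\nu)\ge\frac{\nu^2}{1+\nu^2},\qquad 0<\gamma<1. \tag{3}
$$

We define the moments by

$$
\bar F_2(\omega,Q^2)=\int_0^\infty dY\,e^{-\omega Y}F_2,\qquad \omega=(j-1)/\bar\alpha .
$$

For $\omega=\chi(\gamma)$ and $1/2<\gamma<1$, the solution (2) gives $\bar F_2\sim(Q^2)^{1-\gamma}$. Thus $1-\gamma$ is the BFKL anomalous dimension.

The BFKL equation and $k_T$ factorisation underlie the predictions reviewed by Kwieciński [1]. Screening is estimated there from the GLR equation [4], with the warning that this equation neglects correlations between gluons and interactions between ladders. These interactions raise the anomalous dimensions of the multi-gluon operators [5]. Their effect on the gluon distribution was estimated to be small by Laenen and Levin [6], who used the double logarithmic approximation and a formula valid only up to a limited twist.

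The present description of screening is the Balitsky–JIMWLK evolution [7,8]. Its mean field approximation is the Balitsky–Kovchegov (BK) equation [9]. For that equation the linear regime is known to end at the critical line $\ln Q^2\simeq v_cY$ [4,10], where

$$
v_c=\min_\gamma\frac{\chi(\gamma)}{\gamma}=\chi'(\gamma_c)\simeq4.88,\qquad\gamma_c\simeq0.628,\qquad\chi(\gamma_c)\simeq3.06 . \tag{4}
$$

Motyka and Sadzikowski [11] found, to first order in the BK non-linearity, that screening acts mainly on the leading twist term. At finite $N$ the evolution has been studied numerically and in a Gaussian truncation [12].

It is well known that the JIMWLK equation reduces to the BFKL equation for weak fields. This does not determine its solutions, because a small average amplitude can be built from rare configurations which are already saturated. We know of no earlier argument that controls these configurations at finite $N$ and arbitrarily small $x$.

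Let us specify the evolution. The target is an ensemble of Wilson lines $V_{\bf x}\in SU(N)$, $N\ge2$. In the Langevin form of Lappi and Mäntysaari [13], one Itô step is

$$
V_{\bf x}\to\exp\Big(-i\int d^2z\,{\bf K}_{\bf xz}\cdot V_{\bf z}\,d\boldsymbol\xi_{\bf z}V_{\bf z}^\dagger\Big)\,V_{\bf x}\,\exp\Big(i\int d^2z\,{\bf K}_{\bf xz}\cdot d\boldsymbol\xi_{\bf z}\Big). \tag{5}
$$

Here ${\bf K}_{\bf xz}=({\bf x}-{\bf z})/|{\bf x}-{\bf z}|^2$. The noise $d\boldsymbol\xi=d\boldsymbol\xi^at^a$ is Gaussian, with covariance $\delta^{ab}\delta^{ik}\delta^2({\bf z}-{\bf z}')\,dY/(\pi N)$.

For a dipole of size $r=|{\bf x}-{\bf y}|$ we define

$$
S=\frac1N{\rm tr}\,V_{\bf x}V_{\bf y}^\dagger,\qquad T=1-{\rm Re}\,S,\qquad G=1-|S|^2 .
$$

The quantity $T$ is the quark dipole amplitude, and $G$ is proportional to the gluon dipole amplitude. They satisfy $0\le G\le1$ and $G\le2T\le4$. We write $X$ for either of them and put $\sigma_X=\langle X\rangle$. Up to normalisation, $\sigma_T$ is the cross-section in (1).

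The average is taken to be invariant under translations and rotations. For a uniform target it is a probability average, and cross-sections are per unit area. For a finite target it includes integration over the position of the target.

Two assumptions are made.

(i) At $Y=0$ the function $\sigma_G$ is not identically zero, and $\langle T^p\rangle\le C r^{2p\gamma}$ for all $1\le p\le2$ and $0<\gamma<1$. This is colour transparency up to logarithms. The correlations in the input are otherwise arbitrary.

(ii) The ensemble solves (5), in the sense that averages obey Itô's formula. On each bounded interval of $Y$ it satisfies $\sigma_G\le Cr^{2\delta}$ for some $\delta\in(0,1)$, however small. This condition makes the integrals in the evolution equation converge.

As is customary, we take the existence of the continuum evolution for granted. Unless otherwise stated, constants $C$ may depend on the target, on $N$ and on the exponents, but not on $r$, $Y$ or $Q$.

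Our result is the following. There is a number $\gamma_N$, independent of the target, such that for every $\gamma_N<\gamma<1$ the limits

$$
a_X(\gamma)=\lim_{Y\to\infty}e^{-\chi(\gamma)Y}\,\tilde\sigma_X(\gamma,Y) \tag{6}
$$

exist and are **strictly positive**. At $\omega=\chi(\gamma)$ and large $Q^2$ the moments are

$$
\bar F_2(\omega,Q^2)=\frac{h(\gamma)\,a_T(\gamma)}{\chi'(\gamma)}\,(Q^2)^{1-\gamma}\left[1+O(Q^{-2\theta})\right] \tag{7}
$$

for some $\theta>0$. On the line $\ln Q^2=\chi'(\gamma)Y$ the structure function is

$$
F_2(x,Q^2)=\frac{h(\gamma)\,a_T(\gamma)}{\sqrt{2\pi\chi''(\gamma)Y}}\,(Q^2)^{1-\gamma}\Big(\frac{x_0}{x}\Big)^{\bar\alpha\chi(\gamma)}\left[1+O(1/Y)\right]. \tag{8}
$$

The threshold $\gamma_N$ does not exceed the unique root $\hat\gamma_N\in(\gamma_c,1)$ of

$$
\gamma\chi'(\gamma)-\chi(\gamma)=\frac4N\,\bar\kappa(\gamma),\qquad\bar\kappa(\gamma)=\frac1\gamma+\frac{4\gamma^2}{(1-\gamma^2)(3+\gamma)} . \tag{9}
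$$

It also satisfies, with an absolute constant $C_*$,

$$
\gamma_c\le\gamma_N\le\gamma_c+\frac{C_*}{N^2}. \tag{10}
$$

Three features of these formulae deserve comment.

(1) For three colours $\hat\gamma_3<0.71$. Formula (7) therefore holds for $j-1>3.67\,\bar\alpha$, and formula (8) on every line $\ln Q^2=vY$ with $v>10.3$.

(2) In this region the powers of $x$ and $Q^2$ and the diffusion factor are those of a single ladder. Asymptotically, multiple scattering and ladder interactions only replace the input $\tilde\sigma_T(\gamma,0)$ by $a_T(\gamma)$. For three colours $a_T(\gamma)\le\tilde\sigma_T(\gamma,0)$.

(3) For a uniform target and $1/2<\gamma<\gamma_c$, the limit (6) vanishes and both (7) and (8) fail. By (10), the result covers the largest possible region up to a margin of order $1/N^2$.

The derivation rests on a bound for $\langle X^p\rangle$ with $p$ slightly above 1. Such moments are a standard tool for random cascades and branching random walks [14]. The two-ladder moment $p=2$ would not suffice by itself even for uncorrelated ladders, since its exponent $2\chi(\gamma/2)\ge8\ln2$ exceeds $\chi(\gamma)$ in part of our region. The essential point is that the fractional moments obey a closed inequality, although the JIMWLK hierarchy does not close.

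We begin with the colour algebra. The labels 1 and 2 refer to the dipoles $({\bf x},{\bf z})$ and $({\bf z},{\bf y})$, and the labels $<$ and $>$ to the shorter and longer of them. Let

$$
d\mu=\frac{d^2z}{2\pi}\,M,\qquad M=|{\bf K}_{\bf xz}-{\bf K}_{\bf yz}|^2=\frac{r^2}{r_1^2r_2^2},
$$

and put $A=V_{\bf z}^\dagger V_{\bf x}$, $B=V_{\bf y}^\dagger V_{\bf z}$. The normalised traces of $A$, $B$ and $AB$ are $S_1$, $S_2$ and $S$. Expanding (5) gives the Balitsky drift [7,13] together with a noise term:

$$
dS=dY\int d\mu\,(S_1S_2-S)+\frac iN\int d^2z\,({\bf K}_{\bf xz}-{\bf K}_{\bf yz})\cdot{\rm tr}\big(d\boldsymbol\xi_{\bf z}[B,A]\big). \tag{11}
$$

With $\|W\|^2={\rm tr}\,WW^\dagger$, the Fierz identity yields

$$
|dS|^2=dY\int d\mu\;c,\qquad c=\frac{\|[A,B]\|^2}{N^3}. \tag{12}
$$

In the eigenbasis of $A$ we have $[A,B]_{kl}=(\lambda_k-\lambda_l)B_{kl}$. Moreover

$$
|\lambda_k-\lambda_l|^2\le2\|A-S_1\|^2=2NG_1,\qquad\sum_{k\ne l}|B_{kl}|^2\le\|B-S_2\|^2=NG_2 .
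$$

Hence $c\le2G_1G_2/N$, which is an elementary case of the Böttcher–Wenzel inequality [15]. The commutators $[A,AB]$ and $[AB,B]$ have the same norm as $[A,B]$, so the same argument gives

$$
c\le\frac2N\min\,(G_1G_2,\;GG_1,\;GG_2). \tag{13}
$$

Applying the Schwarz inequality to ${\rm tr}\,(A-S_1)(B-S_2)$ we also obtain

$$
|S-S_1S_2|^2\le G_1G_2 . \tag{14}
$$

By (11) and (12), the drift of $X$ is $\int d\mu\,(X_1+X_2-X-R_X)$, where

$$
R_T={\rm Re}\,(1-S_1)(1-S_2),\qquad R_G=G_1G_2-|S-S_1S_2|^2+c .
$$

These non-linear terms satisfy

$$
R_G\ge0,\qquad|R_X|\le CX_1X_2 . \tag{15}
$$

For $G$ this follows from (13) and (14). For $T$ it follows from $|{\rm Im}\,S|\le CT$. Indeed, near the identity of $SU(N)$ the quantity ${\rm Im}\,S$ is of third order, while $T$ starts with a positive definite quadratic form. Elsewhere on this compact group $T$ does not vanish.

For $N=3$, with eigenphases $\phi_k$ adding up to zero, one has

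$$
3\,|{\rm Im}\,S|=4\prod_k|\sin(\phi_k/2)|\le2\sum_k\sin^2(\phi_k/2)=3T .
$$

In this case $R_T\ge0$ as well.

Finally, $\sqrt X$ obeys the triangle inequality. The quantity $\sqrt{2T}$ is the distance between the unit vectors $V_{\bf x}/\sqrt N$ and $V_{\bf y}/\sqrt N$, and $\sqrt{2G}$ is the distance between the projectors onto them. In particular

$$
|X_>-X|\le X_<+2\sqrt{XX_<}\,. \tag{16}
$$

We can now bound the moments. Put $\beta=4(p-1)/N$ and $w_k=(r_k/r)^{2\gamma}$. Recall that $\chi(\gamma)=\int d\mu\,(w_1+w_2-1)$, and define $\kappa(\gamma)=\int d\mu\,w_<$. We shall show that

$$
\langle X^p\rangle\le C\,r^{2p\gamma}\,e^{\,p[\chi(\gamma)+\beta\kappa(\gamma)]Y},\qquad1\le p\le2,\quad0<\gamma<1. \tag{17}
$$

Equations (12) and (13) give $(dG)^2\le4|dS|^2\le(8/N)\,G\,dY\int d\mu\,G_<$. We apply Itô's formula to $(G+t)^p-t^p$, let $t\to0$, and use $R_G\ge0$. For $m=\langle G^p\rangle$ the result is

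$$
\partial_Ym\le p\int d\mu\,\big\langle G^{p-1}(G_1+G_2-G+\beta G_<)\big\rangle . \tag{18}
$$

Fix a bounded interval of $Y$, and let $\mu_\varepsilon$ be the restriction of $\mu$ to $r_<>\varepsilon r$. Its total mass is finite and independent of $r$. By (16) and assumption (ii), the two omitted discs contribute at most $C'\varepsilon^\delta r^{2\delta}$ to (18). Constants denoted by $C'$ may depend on the interval, but not on $\varepsilon$.

In the remaining region we use Young's inequality,

$$
p\,G^{p-1}G_k\le(p-1)\,w_kG^p+w_k^{1-p}G_k^p ,
$$

for the dipoles $1$, $2$ and $<$. This turns (18) into the linear inequality

$$
\partial_Ym\le{\cal A}_\varepsilon m+C'\varepsilon^\delta r^{2\delta}. \tag{19}
$$

Here ${\cal A}_\varepsilon$ is an integral operator with a positive kernel plus a multiple of the identity. It multiplies a power $r^{2\alpha}$ by

$$
\Lambda_\varepsilon\big(\alpha-(p-1)\gamma\big)+(p-1)\Lambda_\varepsilon(\gamma),\qquad\Lambda_\varepsilon(\gamma)=\int d\mu_\varepsilon\,(w_1+w_2-1+\beta w_<).
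$$

On the interval $(0,1)$ we have $\Lambda_\varepsilon\to\chi+\beta\kappa$ as $\varepsilon\to0$.

Suppose that $\delta>(p-1)\gamma$. Then the eigenvalue at $\alpha=\delta$ stays bounded as $\varepsilon\to0$. With $C$ fixed by assumption (i) and $C'$ large enough,

$$
m_\varepsilon=C\,r^{2p\gamma}e^{\,p\Lambda_\varepsilon(\gamma)Y}+C'\varepsilon^\delta r^{2\delta}e^{C'Y}
$$

is a supersolution of (19) lying above $m$ at $Y=0$. The quantity $\sup_r r^{-2\delta}(m-m_\varepsilon)_+$ is bounded, because $m\le\sigma_G$. It obeys a homogeneous Gronwall inequality and therefore vanishes. Letting $\varepsilon\to0$ gives (17) for $G$, with a constant independent of the interval.

For $p=1$ the condition on $\delta$ is automatic. This case shows that assumption (ii) in fact holds with every $\delta\in(0,1)$, so the condition can be met for all $p\le2$.

For the quark dipole, (14) bounds the drift of $T$ by $\int d\mu\sqrt{G_1G_2}$, and (13) gives $(dT)^2\le(4/N)\,T\,dY\int d\mu\,G_<$. Writing $\|X\|_p=\langle X^p\rangle^{1/p}$, we find from Itô's formula and Hölder's inequality that

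$$
\partial_Y\|T\|_p\le\int d\mu\left(\sqrt{\|G_1\|_p\|G_2\|_p}+\tfrac12\beta\,\|G_<\|_p\right). \tag{20}
$$

Since $\int d\mu\,(r_1r_2)^\gamma=Cr^{2\gamma}$ for $0<\gamma<1$, any bound $\|G\|_p\le Cr^{2\gamma}e^{\Lambda Y}$ with $\Lambda>0$ passes to $T$. This completes the proof of (17).

The consequence of (17) which we need is the following. For given $\gamma$ there should exist $p\in(1,2]$ and $\eta,\theta>0$ such that

$$
\langle X^p\rangle\le C\,r^{2\gamma'}e^{[\chi(\gamma)-\eta]Y}\qquad{\rm for}\quad|\gamma'-\gamma|\le2\theta . \tag{21}
$$

Replace $\gamma$ in (17) by $\gamma/p$. The growth rate equals $\chi(\gamma)$ at $p=1$, and its derivative with respect to $p$ at that point is

$$
\chi(\gamma)-\gamma\chi'(\gamma)+\frac4N\kappa(\gamma).
$$

By continuity, (21) holds whenever this derivative is negative.

To evaluate $\kappa$ we treat the transverse points as complex numbers and put $u=({\bf z}-{\bf x})/({\bf z}-{\bf y})$. The region $r_1<r_2$ becomes the unit disc, so that

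$$
\kappa(\gamma)=\frac1\pi\int_{|u|<1}d^2u\,\frac{|u|^{2\gamma-2}}{|1-u|^{2\gamma}}=\sum_{k=0}^\infty\frac{b_k^2}{k+\gamma},\qquad b_k=\frac{\Gamma(k+\gamma)}{k!\,\Gamma(\gamma)} .
$$

The terms of this series can be written as

$$
\frac{b_k^2}{k+\gamma}=\frac{(k+1)^2}{(1-\gamma)(k+\gamma)(2k+1+\gamma)}\,(b_k^2-b_{k+1}^2).
$$

The prefactor decreases with $k$. We replace it for $k\ge1$ by its value at $k=1$. The sum then telescopes, and since $b_1=\gamma$ we obtain $\kappa\le\bar\kappa$.

It remains to see that the root of (9) is unique. The function $(1-\gamma)\bar\kappa$ decreases, since its derivative is

$$
-\frac1{\gamma^2}+\frac{16\gamma^2+24\gamma}{(\gamma^2+4\gamma+3)^2}<0 .
$$

The function $(1-\gamma)(\gamma\chi'-\chi)$ increases, since $\chi>0$, $\chi'<(1-\gamma)^{-2}$ and $\chi''>2(1-\gamma)^{-3}$. It vanishes at $\gamma_c$ and diverges at $\gamma=1$. Thus $\hat\gamma_N$ is well defined, and (21) holds for all $\gamma\in(\hat\gamma_N,1)$.

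At $\gamma=0.71$ one has $\chi\simeq3.666$, $\chi'\simeq10.27$ and $\bar\kappa\simeq2.504$. For $N=3$ the two sides of (9) are then $3.62$ and $3.34$, so $\hat\gamma_3<0.71$. At $\gamma=3/4$ the left side is $6.83$ and the right side is at most $5.41$. Hence $\hat\gamma_N<3/4$ for every $N\ge2$.

Equation (9) leaves a margin of order $1/N$. The improvement (10) comes from diffusion in $\ln r^2$: two ladders feel the same noise only while their transverse sizes are comparable. The argument parallels the second moment estimate for the stochastic heat equation [16].

Take $0.6\le\gamma\le0.7$ and two dipoles with amplitudes $G$ and $G'$. Define

$$
H=e^{-2\chi(\gamma)Y}\,\frac{\langle GG'\rangle}{(rr')^{2\gamma}},
$$

and let $\bar H(Y)$ be its supremum over both dipoles. By (17), $\bar H$ is bounded on bounded intervals. Itô's formula, (13), $R_G\ge0$ and the Schwarz inequality give

$$
\partial_YH\le{\cal L}H+\frac8N\,\bar H\,I,\qquad I=\int\frac{d^2z}{2\pi}\sqrt{Mw_<\,M'w'_<}\,. \tag{22}
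$$

Here ${\cal L}$ generates the Markov process in which each dipole is independently replaced by its daughter $k=1,2$ at the rate $w_k\,d\mu$.

Since $r/r_>\le\min(2,r/r_<)$, we have

$$
\sqrt{Mw_<}\le g_r({\bf z}-{\bf x})+g_r({\bf z}-{\bf y}),\qquad g_r({\bf z})=\frac2{|{\bf z}|}\,e^{-0.3\,|\ln(|{\bf z}|/r)|}.
$$

The overlap of two radially decreasing functions is largest when their centres coincide. Consequently $I\le Ce^{-|s|/8}$, where $s=\ln(r^2/r'^2)$ and $C$ is absolute.

The operator ${\cal L}$ multiplies $e^{i\nu s}$ by $2[{\rm Re}\,\chi(\gamma+i\nu)-\chi(\gamma)]$. The Fourier transform of $e^{-|s|/8}$ is bounded and integrable, so (3) implies $e^{t{\cal L}}e^{-|s|/8}\le C/\sqrt t$. Duhamel's formula now gives

$$
\bar H(Y)\le\bar H(0)+\frac{C_1}N\int_0^Y\frac{\bar H(Y')\,dY'}{\sqrt{Y-Y'}}, \tag{23}
$$

with $C_1$ absolute. To justify this step one first uses $\mu_\varepsilon$ in ${\cal L}$, which makes ${\cal L}$ bounded. By (16) and (17), the resulting error in (22) is $O(\varepsilon^\gamma)$, uniformly in the two dipoles and on bounded intervals of $Y$. The limit $\varepsilon\to0$ in the Fourier integral follows by dominated convergence.

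Multiply (23) by $e^{-\eta_NY}$ with $\eta_N=4\pi C_1^2/N^2$. The kernel then has total integral $1/2$, so $\bar H(Y)\le2\bar H(0)e^{\eta_NY}$. Hölder's inequality gives

$$
\langle G^p\rangle\le\langle G\rangle^{2-p}\langle G^2\rangle^{p-1}\le C\,r^{2p\gamma}e^{[p\chi(\gamma)+(p-1)\eta_N]Y},
$$

and (20) transfers this bound to $T$.

As before, (21) follows when $\gamma\chi'-\chi>\eta_N$. The left side has a simple zero at $\gamma_c$, so this covers $\gamma_c+C_*/N^2<\gamma<0.7$. For large $N$ this range overlaps $(\hat\gamma_N,1)$. The finitely many other values of $N$ are covered by enlarging $C_*$. We have thus proved (21) for all $\gamma$ between

$$
\gamma_N=\min\,(\hat\gamma_N,\;\gamma_c+C_*/N^2)
$$

and 1.

Let us now return to the average amplitudes. We drop the label $X$ and put $R(r,Y)=\int d\mu\,\langle R_X\rangle$. By (15) and (17), the Mellin transforms of $\sigma$ and $R$ exist in the strip $0<{\rm Re}\,\gamma'<1$. The linear terms transform into $\chi\tilde\sigma$, as one sees by introducing $\mu_\varepsilon$ and removing it with the help of (16). Hence

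$$
\tilde\sigma(\gamma',Y)=e^{\chi(\gamma')Y}\left[\tilde\sigma(\gamma',0)-\int_0^YdY'\,e^{-\chi(\gamma')Y'}\tilde R(\gamma',Y')\right]. \tag{24}
$$

At this point unitarity is essential. Because $X\le2$, we have

$$
\langle X_1X_2\rangle\le C\langle(X_1X_2)^{p/2}\rangle\le C\sqrt{\langle X_1^p\rangle\langle X_2^p\rangle}\,.
$$

Fix $\gamma\in(\gamma_N,1)$, and use (21) with the exponent $\gamma+2\theta$ for $r<1$ and $\gamma-2\theta$ for $r>1$. We obtain

$$
|\tilde R(\gamma',Y)|\le Ce^{[\chi(\gamma)-\eta]Y},\qquad|{\rm Re}\,\gamma'-\gamma|\le\theta . \tag{25}
$$

In a complex neighbourhood of $\gamma$ the integral in (24) therefore converges as $Y\to\infty$, and

$$
\tilde\sigma(\gamma',Y)=a(\gamma')\,e^{\chi(\gamma')Y}+O\big(e^{[\chi(\gamma)-\eta]Y}\big), \tag{26}
$$

$$
a(\gamma')=\tilde\sigma(\gamma',0)-\int_0^\infty dY\,e^{-\chi(\gamma')Y}\tilde R(\gamma',Y). \tag{27}
$$

The limit (6) thus exists, and it is non-negative and analytic along $(\gamma_N,1)$. For three colours $R\ge0$, which gives $a(\gamma)\le\tilde\sigma(\gamma,0)$.

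We must still exclude the possibility that screening cancels the input in (27) completely. Suppose that $a(\gamma)=0$ at one point. Since $\sigma\ge0$, equation (26) gives

$$
|\tilde\sigma(\gamma+i\nu,Y)|\le\tilde\sigma(\gamma,Y)\le Ce^{[\chi(\gamma)-\eta]Y}.
$$

It follows that $a(\gamma+i\nu)=0$ for small $\nu$, and so $a$ vanishes identically. It is therefore enough to show that $a>0$ near $\gamma=1$.

Choose $r_0$ with $\sigma(r_0,0)>0$. For $r<r_0$, two points at distance $r_0$ can be joined by at most $2r_0/r$ steps of length $r$. The triangle inequality then gives $\sigma(r,0)\ge(r/2r_0)^2\sigma(r_0,0)$. Hence the first term of (27) diverges as $\gamma\to1$.

For the second term we use (17) with $p=2$ and $\gamma=3/4$ and $1/4$. This gives $\|X\|_2\le Ce^{CY}f(r)$, where $f(r)=\min(r^{3/2},r^{1/2})$. By the Schwarz inequality,

$$
\int d\mu\,f(r_1)f(r_2)\le r^2\int_0^\infty\frac{d\rho}{\rho^3}\,f^2(\rho)=2r^2 .
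$$

The same integral is also at most $\int d\mu\sqrt{r_1r_2}=Cr$. For $\gamma\ge3/4$ we conclude that $|\tilde R(\gamma,Y)|\le Ce^{CY}/(1-\gamma)$, with $C$ independent of $\gamma$. Since $\chi(\gamma)\simeq1/(1-\gamma)$, the second term of (27) stays bounded as $\gamma\to1$. This proves that $a(\gamma)>0$ throughout $(\gamma_N,1)$.

The formulae for the structure function follow directly. Place the contour in (1) at ${\rm Re}\,\gamma'=\gamma$. By (3), (24) and (25), the part of the contour outside a neighbourhood of the real axis is exponentially smaller than $(Q^2)^{1-\gamma}e^{\chi(\gamma)Y}$. Inside this neighbourhood we insert (26). For $\ln Q^2=\chi'(\gamma)Y$ the point $\gamma$ is a non-degenerate saddle, and the Gaussian integration gives (8).

For the moments we put $\omega=\chi(\gamma)$ and take $\theta$ so small that $\gamma-\theta>1/2$. On the line ${\rm Re}\,\gamma'=\gamma-\theta$ we then have ${\rm Re}\,\chi(\gamma')<\omega$, and (24) gives

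$$
\bar F_2=\int\frac{d\gamma'}{2\pi i}\,\frac{h(\gamma')\,(Q^2)^{1-\gamma'}}{\omega-\chi(\gamma')}\left[\tilde\sigma_T(\gamma',0)-\int_0^\infty dY\,e^{-\omega Y}\tilde R(\gamma',Y)\right].
$$

By (25), the bracket is analytic and bounded for $|{\rm Re}\,\gamma'-\gamma|\le\theta$. By (3) and $\chi'(\gamma)>0$, we can reduce $\theta$ until the only zero of the denominator in this strip is $\gamma'=\gamma$. There the bracket equals $a_T(\gamma)$. Moving the contour to ${\rm Re}\,\gamma'=\gamma+\theta$ gives (7).

To see that the range cannot be extended below $\gamma_c$, consider a uniform target. In this case $\sigma_X\le2$. Combining this with (17) at $p=1$ and $\gamma=\gamma_c$, we get

$$
\sigma_X(r,Y)\le C\min\left[1,\,(r^2e^{v_cY})^{\gamma_c}\right]. \tag{28}
$$

Let $1/2<\gamma<\gamma_c$. Then (28) implies $\tilde\sigma_X(\gamma,Y)\le Ce^{\gamma v_cY}$ and $F_2\le C(Q^2)^{1-\gamma}e^{\gamma v_cY}$. Since $\gamma v_c<\chi(\gamma)$, the limit (6) is zero, and $F_2$ is exponentially smaller than the BFKL prediction on the corresponding line. The same bound at a slightly larger $\gamma'$ gives $\bar F_2(\chi(\gamma),Q^2)\le C(Q^2)^{1-\gamma'}$. The BFKL power is therefore absent from the moments as well.

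Let us finally consider the transverse energy flow. For a single ladder, the mean transverse energy per unit of central rapidity grows like $x^{-\epsilon_T}$, with $\epsilon_T=2\bar\alpha\ln2$ [1,17].

Inclusive gluon production remains $k_T$ factorised for a dilute projectile and a saturated target. This was shown by Kovchegov and Tuchin [18], and the cross-section at finite $N$ was given by Kovner and Lublinsky [19]. For a gluon separated by $Y_1$ from the target and by $Y_2$ from the photon, their result reads in our notation

$$
F_2\,\frac{dn}{d^2k\,dy}=\frac{\rm const}{k^2}\int d^2r\;e^{i{\bf k}\cdot{\bf r}}\,P(r,Y_2)\,\nabla^2\sigma_G(r,Y_1).
$$

The function $P$ is the Fourier transform of the unintegrated gluon distribution of the photon, which obeys the BFKL equation:

$$
P(r,Y_2)=Q^2\int\frac{d\gamma}{2\pi i}\,\frac{h(\gamma)}{\gamma^2}\,(Q^2r^2)^{-\gamma}e^{\chi(\gamma)Y_2}.
$$

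We weight the spectrum with $|k|$, use $\int d^2k\,e^{i{\bf k}\cdot{\bf r}}/|k|=2\pi/r$, and let the Laplacian act on $P/r$. This gives

$$
F_2\,\frac{\partial E_T}{\partial y}={\rm const}\int\frac{d\gamma}{2\pi i}\,\frac{\gamma^2\,h(\gamma-\frac12)}{(\gamma-\frac12)^2}\,(Q^2)^{3/2-\gamma}\,e^{\chi(\gamma-1/2)Y_2}\,\tilde\sigma_G(\gamma,Y_1),
$$

where $1/2<{\rm Re}\,\gamma<1$.

For $Y_1=Y_2=Y/2$ and fixed $Q$, the saddle point is $\gamma=3/4$. It lies above $\gamma_N$ for every $N\ge2$, so the argument which led to (8) applies. Since $\chi(1/4)=\chi(3/4)=6\ln2$, we find

$$
F_2\,\frac{\partial E_T}{\partial y}={\rm const}\;a_G(\tfrac34)\,\frac{Q^{3/2}}{\sqrt Y}\Big(\frac{x_0}{x}\Big)^{3\epsilon_T}\left[1+O(1/Y)\right]. \tag{29}
$$

Screening thus changes only the normalisation of the energy weighted cross-section. For a uniform target it has a much stronger effect on $F_2$ itself, which by (1) and (28) grows at most linearly in $Y$ at fixed $Q$. The mean transverse energy per event then rises at least like $x^{-3\epsilon_T}/\ln^{3/2}(1/x)$.

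In summary, we have derived the asymptotic behaviour of $F_2$ under JIMWLK evolution at finite $N$, in an explicit region above the critical line and for arbitrarily correlated input. The BFKL anomalous dimension is exact there, and screening and ladder interactions are absorbed into one positive coefficient function. The region reaches the critical line up to a margin of order $1/N^2$.

For three colours the interval $3.06<(j-1)/\bar\alpha<3.67$ remains undecided. Our statements concern the leading logarithmic evolution (5) under assumptions (i) and (ii). Running of the coupling, energy conservation and Pomeron loops lie outside this evolution, and the exponents found here should not be compared directly with data.
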